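\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\II}{{\boldsymbol{1}}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Fa}{{\mathcal F}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Df}{{\mathscr D}}
\newcommand{\Ff}{{\mathscr F}}
\newcommand{\Sf}{{\mathscr S}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\co}{{\rm co}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newenvironment{pf}{\par\noindent{\em Proof:} }{$\square$\par\medskip}

\begin{document}

\title{Local physical equivalence: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster showed that a locally covariant quantum field theory based on
$C^*$-algebras respects local physical equivalence, provided that its state
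spaces are closed under operations and contain states with faithful GNS
representations. We give a short, direct proof, which uses neither Fell's
theorem nor the Hahn--Banach theorem. The approximating states are obtained by
a recursion, with an explicit error bound, and the only substantial input is the
functional calculus of one self-adjoint element. The same argument identifies
the numerical range of a covariant field with the convex hull of its spectrum,
and settles a density question for the algebra of fields that was left open in
Fewster's paper.
\end{abstract}

\section{Introduction}

In the framework of Brunetti, Fredenhagen and Verch~\cite{BFV}, an embedding of
a spacetime $\Mb$ in a spacetime $\Nb$ allows each physical state on $\Nb$ to be
restricted to $\Mb$. Not every physical state on $\Mb$ need arise in this way.
Fewster~\cite{Few07} proposed that the discrepancy should be invisible to any
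finite collection of measurements of finite accuracy, and called this property
\emph{local physical equivalence} (see also~\cite[Sect.~2.4]{Sanders}). It is the
hypothesis on which his covariance results for quantum inequalities rest.
The results of~\cite{Few07} are all styled as lemmas or propositions. We take
the main one to be Proposition~4.3, which establishes local physical equivalence
for $C^*$-algebraic theories, and our purpose is to simplify its proof.

The original argument extends a state from $\Mb$ to $\Nb$ by the Hahn--Banach
theorem, approximates the extension by density matrices using Fell's
theorem~\cite{Fell}, and then approximates these by operations on a cyclic
vector. The shortest alternative known to us is to apply the textbook proof of
Fell's theorem directly to the restricted representation. That proof
(see~\cite[Sect.~3.4]{Dixmier} and \cite[Thm~4.3.9]{KR}; for a recent use of the
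method, see~\cite[Thm~5.6]{FFW}) proceeds by contradiction. It needs
Hahn--Banach separation in the dual of the algebra, the identification of the
weak-$*$ continuous functionals, and the fact that a faithful representation
reflects positivity.

None of these results is used below. Instead, we construct the approximating
state as an average, choosing each new term so that it does not appreciably
reinforce the error accumulated so far. A suitable term always exists, because
one may operate on a state with the square root of the negative part of an
observable. The GNS representation appears only in order to read off the
meaning of the hypothesis.

Both ideas have antecedents. The use of the negative part is the algebraic core
of the usual proof that faithful representations reflect positivity. The
recursion is the one in Blackwell's approachability theorem~\cite{Blackwell} and
Novikoff's analysis of the perceptron~\cite{Novikoff}; see~\cite{MLVW} for its
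relation to Maurey's lemma and the approximate Carath\'eodory theorem. Our
contribution is to combine them on the restricted state space itself.

We fix notation in Sect.~\ref{sect:framework} and give the whole proof in
Sect.~\ref{sect:LPE}. For completeness, Sect.~\ref{sect:QI} derives the
covariance results for quantum inequalities
\cite[Props~4.4--4.6]{Few07}. In Sect.~\ref{sect:NR} we apply the method to
the algebra of fields, obtaining a short proof of the final result
of~\cite{Few07} and an answer to the question raised after it. No result
of~\cite{Few07} is assumed.

\section{Framework}\label{sect:framework}

A \emph{state} on a unital topological $*$-algebra $\Aa$ is a continuous linear
functional $\omega$ with $\omega(\II)=1$ and $\omega(A^*A)\ge0$ for all $A$. Sets
of states carry the weak-$*$ topology. If $\omega(B^*B)>0$, the operation $B$
produces the state
\[
\omega_B(A)=\frac{\omega(B^*AB)}{\omega(B^*B)}\,.
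\]
A set $S$ of states is \emph{closed under operations} if it contains $\omega_B$
whenever $\omega\in S$ and $\omega(B^*B)>0$. We call $S$ \emph{faithful} if for
each $X\neq0$ there is $\omega\in S$ with $\omega(X^*X)>0$.

A \emph{locally covariant theory} is a functor $\Af$ on the category of globally
hyperbolic spacetimes of~\cite{BFV,Few07}. It assigns a unital topological
$*$-algebra $\Af(\Mb)$ to each spacetime, and a continuous, injective, unital
$*$-homomorphism $\alpha_\psi:\Af(\Mb)\to\Af(\Nb)$ to each morphism
$\psi:\Mb\to\Nb$. The geometry will play no role. A \emph{state space} $\Sf$
assigns to each $\Mb$ a convex set $\Sf(\Mb)$ of states on $\Af(\Mb)$, so that
$\alpha_\psi^*\Sf(\Nb)\subset\Sf(\Mb)$, where
$\alpha_\psi^*\omega=\omega\circ\alpha_\psi$.

\begin{Def}[\cite{Few07}]
The state space $\Sf$ respects {\em local physical equivalence} if the sets
$\alpha_\psi^*\Sf(\Nb)$ and $\Sf(\Mb)$ have the same weak-$*$ closure for every
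morphism $\psi:\Mb\to\Nb$.
\end{Def}

In a unital $C^*$-algebra we use the continuous functional
calculus~\cite[Thm~2.1.13]{Murphy}: if $H=H^*$, then $\Sp(H)\subset\RR$, and there
is an isometric unital $*$-homomorphism $g\mapsto g(H)$ from $C(\Sp(H))$ into the
algebra that sends the identity function to $H$. We say that $H$ is
\emph{positive} if $\Sp(H)\subset[0,\infty)$. A positive element has a
self-adjoint square root, so every state is nonnegative on it. In particular,
$\omega(H)$ is real and $|\omega(H)|\le\|H\|$ whenever $H=H^*$.

\section{Local physical equivalence}\label{sect:LPE}

In the next two results, $\Aa$ is a unital $C^*$-algebra and $S$ is a faithful set
of states on $\Aa$ that is closed under operations.

\begin{Lem}\label{lem:neg}
If $H=H^*\in\Aa$ is not positive, then $\sigma(H)<0$ for some $\sigma\in S$.
\end{Lem}
\begin{pf}
Put $B=b(H)$, where $b(t)=\sqrt{\max(-t,0)}$. Then $B=B^*$, $B^2\neq0$ and
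$BHB=-B^4$. By faithfulness there is $\tau\in S$ with $\tau(B^4)>0$. Since
$B^4\le\|B\|^2B^2$, we also have $\tau(B^2)>0$. Thus $\sigma=\tau_B$ lies in $S$,
and $\sigma(H)=-\tau(B^4)/\tau(B^2)<0$.
\end{pf}

\begin{Prop}\label{prop:avg}
Let $\omega$ be any state on $\Aa$, let $A_1,\ldots,A_n\in\Aa$ be self-adjoint,
and put $R^2=\sum_i\|A_i-\omega(A_i)\II\|^2$. There are
$\sigma_1,\sigma_2,\ldots\in S$ such that
\begin{equation}\label{eq:rate}
\sum_{i=1}^n\Big|\,\frac1k\sum_{j=1}^k\sigma_j(A_i)-\omega(A_i)\Big|^2
\le\frac{1+R^2}{k}\qquad\text{for all $k\ge1$.}
\end{equation}
Consequently, the convex hull of $S$ is weak-$*$ dense in the set of all states.
\end{Prop}
\begin{pf}
Subtracting multiples of $\II$, we may assume that each $\omega(A_i)=0$. Write
$v(\sigma)=(\sigma(A_1),\ldots,\sigma(A_n))\in\RR^n$, so that $|v(\sigma)|\le R$.
Suppose that $\sigma_1,\ldots,\sigma_k$ have been chosen ($k\ge0$), and set
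\[
s_k=\sum_{j=1}^k v(\sigma_j),\qquad H=2\sum_{i=1}^n(s_k)_iA_i-\II\,.
\]
As $\omega(H)=-1$, the element $H$ is not positive. Lemma~\ref{lem:neg} supplies
$\sigma_{k+1}\in S$ with $\sigma_{k+1}(H)<0$, that is, with
$2s_k\cdot v(\sigma_{k+1})<1$. Hence
\[
|s_{k+1}|^2=|s_k|^2+2s_k\cdot v(\sigma_{k+1})+|v(\sigma_{k+1})|^2
\le|s_k|^2+1+R^2 .
\]
Since $s_0=0$, we obtain $|s_k|^2\le k(1+R^2)$, which is~\eqref{eq:rate}. Density
follows because every element of $\Aa$ is a linear combination of two
self-adjoint elements.
\end{pf}

It remains to observe that the hypotheses on $S$ survive restriction to a
subalgebra. This is why no state has to be extended.

\begin{Thm}[{\cite[Prop.~4.3]{Few07}}]\label{thm:main}
Suppose that every $\Af(\Mb)$ is a $C^*$-algebra, and that every $\Sf(\Mb)$ is
closed under operations and contains a state whose GNS representation is
faithful. Then $\Sf$ respects local physical equivalence. The condition on GNS
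representations is automatic if every $\Af(\Mb)$ is simple and every $\Sf(\Mb)$
is nonempty.
\end{Thm}
\begin{pf}
First, each $\Sf(\Nb)$ is faithful. Let $\varphi\in\Sf(\Nb)$ have a faithful GNS
representation. By definition, $X$ acts in this representation by
$[C]\mapsto[XC]$ on a dense set of vectors with $\|[C]\|^2=\varphi(C^*C)$. So if
$X\neq0$, there is $C$ with $[XC]\neq0$. Then $[C]\neq0$ and
$\varphi_C(X^*X)=\|[XC]\|^2/\|[C]\|^2>0$, with $\varphi_C\in\Sf(\Nb)$.

Now let $\psi:\Mb\to\Nb$ and put $S=\alpha_\psi^*\Sf(\Nb)$. This set is convex. It
is faithful because $\alpha_\psi$ is injective, and it is closed under operations
because $(\alpha_\psi^*\sigma)_B=\alpha_\psi^*(\sigma_{\alpha_\psi(B)})$. By
Proposition~\ref{prop:avg}, $S$ is dense in the set of all states on $\Af(\Mb)$.
As $S\subset\Sf(\Mb)$, the two sets have the same closure.

Finally, the kernel of a GNS representation is a proper closed ideal, and so
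vanishes if the algebra is simple.
\end{pf}

The proof gives more than the statement. For a given morphism, only $\Af(\Mb)$
need be a $C^*$-algebra, as long as $\Sf(\Nb)$ is faithful and closed under
operations. Moreover, by~\eqref{eq:rate}, the expectation values of
$A_1,\ldots,A_n$ in any state on $\Mb$ are reproduced to within $\epsilon$ by an
equal mixture of $\lceil(1+R^2)/\epsilon^2\rceil$ states restricted from $\Nb$.
These can all be obtained by operations on the single state $\varphi$, as one sees
by taking $S$ to consist of the states $\alpha_\psi^*\varphi_C$. Their number does
not depend on $\Nb$ or $\psi$.

\section{Quantum inequalities}\label{sect:QI}

We return to general topological $*$-algebras. Let $\Df$ be a functor assigning a
set of test functions to each spacetime, and write $\psi_*=\Df(\psi)$. A
\emph{field} on $\Df$ is a family of maps $\Phi_\Mb:\Df(\Mb)\to\Af(\Mb)$, not
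necessarily linear, with $\alpha_\psi(\Phi_\Mb(f))=\Phi_\Nb(\psi_*f)$. In this
section each $\Sf(\Mb)$ is nonempty and the expectation values being compared are
real.

An \emph{absolute quantum inequality} (AQI) on $\Phi$ is a field $Q$ on a
subfunctor $\Ff\subset\Df$ with
$\omega(\Phi_\Mb(f))\ge-\omega(Q_\Mb(f))$ for all $f\in\Ff(\Mb)$ and
$\omega\in\Sf(\Mb)$. In a \emph{difference quantum inequality} (DQI), $Q$ also
depends on a reference state $\omega_0\in\Sf(\Mb)$, and the requirements are
\[
\omega(\Phi_\Mb(f))-\omega_0(\Phi_\Mb(f))\ge-\omega(Q_\Mb(f,\omega_0)),\qquad
\alpha_\psi(Q_\Mb(f,\alpha_\psi^*\omega_1))=Q_\Nb(\psi_*f,\omega_1),
\]
the second for all $\psi:\Mb\to\Nb$ and $\omega_1\in\Sf(\Nb)$. Either kind is
\emph{trivial} on $\Mb$ if, for each $f$ (and each $\omega_0$), there are
constants $C,C'\ge0$ with
\begin{equation}\label{eq:triv}
|\omega(\Phi_\Mb(f))|\le C|\omega(Q)|+C'\qquad\text{for all $\omega\in\Sf(\Mb)$,}
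\end{equation}
where $Q$ stands for $Q_\Mb(f)$ or $Q_\Mb(f,\omega_0)$.

The following proof is the density argument of~\cite{Few07}, in condensed form.

\begin{Prop}[{\cite[Props~4.4--4.6]{Few07}}]
Let $\Sf$ respect local physical equivalence.
\begin{enumerate}
\item[(a)] Put $q_\Mb(f)=-\inf_{\omega\in\Sf(\Mb)}\omega(\Phi_\Mb(f))$ and
$\Ff(\Mb)=\{f:q_\Mb(f)<\infty\}$. Then $q\II$ is an AQI on $\Ff$. That is, the
sharp state-independent bound is locally covariant.
\item[(b)] Let $d_\Mb(f,\omega_0)\II$ be a DQI on a subfunctor $\Ff$, with the
scalar $d_\Mb(f,\omega_0)$ continuous in $\omega_0$. Put
$q_\Mb(f)=\inf_{\omega_0\in\Sf(\Mb)}[d_\Mb(f,\omega_0)-\omega_0(\Phi_\Mb(f))]$.
Then $q\II$ is an AQI on $\Ff$.
\item[(c)] If $\psi:\Mb\to\Nb$, an AQI that is trivial on $\Nb$ is trivial on
$\Mb$. The same holds for a DQI if each $\omega(Q_\Mb(f,\omega_0))$ is continuous
in $\omega_0$, uniformly in $\omega$.
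\end{enumerate}
\end{Prop}
\begin{pf}
Fix $\psi:\Mb\to\Nb$. A continuous real function on $\Sf(\Mb)$ has the same
infimum there as on the dense subset $\alpha_\psi^*\Sf(\Nb)$. Applied to the
functions whose infima appear in (a) and (b), this gives
$q_\Mb(f)=q_\Nb(\psi_*f)$, which proves (a). In (b), the DQI says that every term
in the infimum is at least $-\omega(\Phi_\Mb(f))$, for every $\omega\in\Sf(\Mb)$.
So $q_\Mb(f)$ is finite and gives the required bound.

For an AQI in (c), triviality on $\Nb$ gives~\eqref{eq:triv} on
$\alpha_\psi^*\Sf(\Nb)$, and hence on $\Sf(\Mb)$ by continuity. For a DQI, the same
argument applies to reference states of the form $\alpha_\psi^*\omega_1$. Given an
arbitrary $\omega_0\in\Sf(\Mb)$, choose $\omega_1\in\Sf(\Nb)$ so that
$|\omega(Q_\Mb(f,\omega_0))-\omega(Q_\Mb(f,\alpha_\psi^*\omega_1))|\le1$ for all
$\omega$, and replace $C'$ by $C+C'$.
\end{pf}

\section{The covariant numerical range and spectrum}\label{sect:NR}

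Assume the hypotheses of Theorem~\ref{thm:main}, and that some $\Df(\Mb)$ is
nonempty. Let $\Fa^\infty$ be the set of fields on $\Df$ for which
$\|\Phi\|=\sup_{\Mb,f}\|\Phi_\Mb(f)\|$ is finite, with pointwise operations. This
is a unital $C^*$-algebra, because the covariance conditions define a closed
unital $*$-subalgebra of the $C^*$-algebra of all bounded families
$(\Phi_\Mb(f))$. (To avoid questions of size, let $\Mb$ range over a set of
representatives of the isomorphism classes; fields extend uniquely from these.)

Let $\Xi$ be the set of states on $\Fa^\infty$ of the form
\[
\xi_{\Mb,f,\omega}(\Phi)=\omega(\Phi_\Mb(f))\qquad
(f\in\Df(\Mb),\ \omega\in\Sf(\Mb)).
\]
The \emph{numerical range} $\nu(\Phi)$ is the closed convex hull of
$\{\xi(\Phi):\xi\in\Xi\}$. Part (a) of the next result is Proposition~5.8
of~\cite{Few07}, and part (b) is the statement left undecided immediately after
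it. We write $\co$ for the convex hull, and take spectra in $\Fa^\infty$.

\begin{Prop}
(a) If $\Phi\in\Fa^\infty$ and $\nu(\Phi)\subset\RR$, then
$\nu(\Phi)=\co\,\Sp(\Phi)$. (b) The set $\co\,\Xi$ is weak-$*$ dense in the set of
all states on $\Fa^\infty$.
\end{Prop}
\begin{pf}
The set $\Xi$ is faithful, because a nonzero field has a nonzero value
$\Phi_\Mb(f)$ and each $\Sf(\Mb)$ is faithful. It is closed under operations,
because
\[
(\xi_{\Mb,f,\omega})_\Psi=\xi_{\Mb,f,\omega_B}\qquad\text{with $B=\Psi_\Mb(f)$.}
\]
So (b) follows from Proposition~\ref{prop:avg}.

For self-adjoint $H\in\Fa^\infty$ and $c\in\RR$, Lemma~\ref{lem:neg} shows that
$\xi(H)\ge c$ for all $\xi\in\Xi$ if and only if $H-c\II$ is positive. Applying
this also to $-H$, we see that the intervals $\nu(H)$ and $\co\,\Sp(H)$ have the
same endpoints, and so coincide. If $\nu(\Phi)\subset\RR$, then
$Y=(\Phi-\Phi^*)/(2i)$ has $\nu(Y)=\{0\}$. Hence $\Sp(Y)=\{0\}$ and $Y=0$, so we
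may take $H=\Phi$.
\end{pf}

In contrast to the original proof, this requires no comparison of $\Sp(\Phi)$ with
the spectra of the individual elements $\Phi_\Mb(f)$, and no results from the
general theory of numerical ranges.

\section{Conclusion}

For $C^*$-algebraic theories, local physical equivalence follows from the identity
$BHB=-B^4$ and the expansion of $|s+v|^2$. Faithfulness and closure under
operations are the only properties of the states that enter these two steps. Both
pass to subalgebras and to the algebra of fields, so one argument serves in both
settings. The method does depend on the functional calculus, and we make no claim
about whether local physical equivalence holds for algebras of unbounded fields.

\end{document}
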